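\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ka{\kappa}
\def\A{{\cal A}}\def\B{{\cal B}}\def\C{{\cal C}}\def\D{{\cal D}}
\def\E{{\cal E}}\def\F{{\cal F}}\def\G{{\cal G}}\def\cL{{\cal L}}
\def\M{{\cal M}}\def\cP{{\cal P}}\def\cS{{\cal S}}
\def\LL{\Lambda_L}\def\LR{\Lambda_R}
\def\ot{\otimes}\def\si{\sigma}\def\ga{\gamma}
\def\br{{\bf R}}\def\bc{{\bf C}}\def\bz{{\bf Z}}\def\bq{{\bf Q}}
\def\Ad{{\rm Ad}}\def\ch{{\rm ch}}
\newcommand{\hd}[1]{\par\medskip\noindent\underline{#1}:\ }
\newcommand{\fin}{\par\nopagebreak\rightline{\#}}
\begin{document}

\begin{center}
{\Large\bf On quasi-adjoint moment maps for twists\\[4pt] that move the cosymmetry group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Klim\v c\'\i k constructed non-anomalous quasi-adjoint moment maps on a decomposable twisted Heisenberg double whose twist $\ka$ preserves the cosymmetry group $B$. We show that, for simply connected $B$, it is enough that $B$ and a conjugate of $\ka(B)$ normalize each other. This covers every twist of a decomposable cotangent or Iwasawa double, and the moment maps also have a non-decomposable version. We then show that the statement for arbitrary twists is false, even when all the groups are simply connected. The obstruction is the Chern character of an affine Poisson group.
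\end{abstract}

\section{Introduction}

The twisted Heisenberg double of Semenov-Tian-Shansky \cite{ST} has a left and a right Poisson-Lie symmetry. Both are anomalous in general, so neither can be gauged by itself. Klim\v c\'\i k \cite[Theorem 2]{K} proved that the two anomalies cancel in a suitable product of the moment maps, provided that the double is decomposable and that the twist preserves the cosymmetry group. He later explained that the double is then the symplectic groupoid of an affine Poisson group \cite{K2}. The resulting quasi-adjoint action is used in the gauging of deformed WZW models and, in the untwisted case, in the construction of integrable systems \cite{F,FF}.

Here we study the cancellation when the twist does not preserve the cosymmetry group. We begin with two definitions and the three main theorems. All Lie groups are real, connected and finite-dimensional. A factorization $D=HH'$ is called exact if the product map $H\times H'\to D$ is a diffeomorphism. The superscripts $l$ and $r$ denote left- and right-invariant tensor fields.

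\hd{Definition 1} (cf. \cite{ST,K}) Let $D$ be a Lie group of dimension $2n$ whose Lie algebra $\D$ has an invariant metric $(.,.)$. Let $G,B$ be closed subgroups whose Lie algebras $\G,\B$ are complementary and maximally isotropic, with dual bases $T^i,t_i$. Let $\ka$ be an automorphism of $D$ preserving the metric. The twisted Heisenberg double $(D,\ka)$ is $D$ with the Poisson bivector
\begin{equation}\label{Pi}
\Pi=(T^i\ot t_i)^l-(\ka t_i\ot\ka T^i)^r .
\end{equation}
We always assume that $\ka(B)\cap G=\ka(G)\cap B=\{e\}$. The conditions
$$K\in\ka(\LL(K))\,G,\qquad K\in\ka(G)\,\LR(K)^{-1}$$
then define $B$-valued maps $\LL,\LR$ on the open sets $\ka(B)G$ and $\ka(G)B$. The intersection $M$ of these sets is symplectic. The double is decomposable if $M=D$.

\medskip
As in \cite{K}, a non-anomalous moment map is a Poisson map into a Poisson-Lie group. We write $\pi^\pm$ for the Poisson-Lie structures on $B$ defined by the Manin triples $(\D,\ka^{\pm1}\G,\B)$. The dual Lie algebra of each is isomorphic to $\G$.

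\hd{Definition 2} A Lagrangian bisection is a Lagrangian submanifold $\Sigma\subset M$ which both $\LL$ and $\LR$ map diffeomorphically onto $B$. It determines diffeomorphisms $\phi,\psi$ of $B$ by
$$\phi(\LL(s))=\LR(s)^{-1},\qquad \psi(\LR(s))=\LL(s)^{-1},\qquad s\in\Sigma .$$

\hd{Theorem 1} Let $\Sigma$ be a Lagrangian bisection and put
$$B_L=\phi(\LL)\LR,\qquad B_R=\psi(\LR)\LL .$$

a) The maps $B_L:M\to(B,\pi^+)$ and $B_R:M\to(B,\pi^-)$ are Poisson, and $B_L^{-1}(e)=B_R^{-1}(e)$.

b) If the double is decomposable and $D=BG$ is exact, then both maps generate global actions of $G$. The action generated by $B_L$ is
\begin{equation}\label{act}
h\triangleright(sg)=s'u^{-1}gu,\qquad s\in\Sigma,\quad g,h\in G,
\end{equation}
where $s'\in\Sigma$ and $u\in G$ are determined by $\ka(h)\LR(s)^{-1}=\LR(s')^{-1}u^{-1}$.

\hd{Theorem 2} Suppose that, for some $K_0\in M$, the groups $B$ and $B_1=K_0^{-1}\ka(B)K_0$ normalize each other. If $B_1\neq B$, suppose also that $B$ is simply connected. Then there is a subgroup $C\subset BB_1$ such that $K_0C$ is a Lagrangian bisection. If the double is decomposable, then $D=BG$ is exact, so that all the conclusions of Theorem 1 hold.

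\medskip
When $\ka(B)=B$ we can take $K_0=e$ and $C=B$. Then $\phi=\ka$ and $\psi=\ka^{-1}$, which gives Theorem 2 of \cite{K}. For several standard doubles the condition on $\ka$ disappears altogether.

\hd{Corollary} Let $(D,\ka)$ be decomposable, with $B$ simply connected. All the conclusions of Theorem 1 hold, for a suitable $\Sigma$, in each of the following cases:

i) $\ka$ preserves the commutator subgroup $[B,B]$;

ii) $B$ is Abelian and $\ka$ is arbitrary;

iii) $D$ is the complexification or the cotangent bundle of a compact semisimple group, with the standard metric, $B$ is solvable and $\ka$ is arbitrary.

\medskip
One would like to have this conclusion for every decomposable double, at least in the simply connected case. Locally there is no obstruction (see Section 3.1). Globally the statement is false, even if we allow any target group and a much more general combination of $\LL$ and $\LR$.

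\hd{Theorem 3} There are decomposable twisted Heisenberg doubles for which $(\LL,\LR):D\to B\times B$ is a diffeomorphism and the following holds. No Poisson map from $D$ into a Poisson-Lie group $Q$ sends every fibre of $\LL$ diffeomorphically onto $Q$, and the same is true for $\LR$. In particular, no map $\phi(\LL)\LR$ or $\psi(\LR)\LL$, with $\phi,\psi$ smooth, is a non-anomalous moment map for any Poisson-Lie structure on $B$. Such doubles exist

a) with $D$ a torus of dimension 8;

b) with $D$, $G$ and $B$ all simply connected.

\medskip
By a), simple connectivity cannot be dropped from Theorem 2. By b), neither can the normalizing condition.

To our knowledge, Theorems 2 and 3 are new. Theorem 1 combines familiar ideas: dual pairs \cite{W}, affine Poisson groups and products of moment maps \cite{DS,Lu,K2}, and Lagrangian bisections of bimodules \cite{RSh}. The closest existence results concern Poisson-Lie structures related by a twist. Ginzburg and Weinstein \cite{GW} and Alekseev \cite{A} obtained global Poisson diffeomorphisms between the dual groups when $G$ is compact, and case iii) of the Corollary is close to their work. Alekseev and Meinrenken \cite{AM} obtained germs of such diffeomorphisms for coboundary $G$, using bisections and Moser's method. Theorem 2 is global and uses no compactness. Morita equivalent Poisson manifolds need not be isomorphic (see \cite{BR}); the point of Theorem 3 is that this happens for the two sides of one twisted double. Its torus example uses an integral transformation of the kind that appears in the Morita equivalence of quantum tori \cite{RS,S}.

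Section 2 collects the properties of the double that we need. Section 3 contains the proofs of Theorems 1 and 2 and of the Corollary. Section 4 is devoted to Theorem 3, and Section 5 lists what remains open.

\section{Twisted Heisenberg double}

The material of this section is known in other notation \cite{K,K2,Lu}. We include short proofs to fix the conventions. The metric identifies $\D^*$ with $\D$ throughout.

\subsection{Affine Poisson structures on $B$}

Let $\cL$ be a maximally isotropic complement of $\B$ in $\D$, and let $\ell^i$ be its basis dual to $t_i$. Put $c(\cL)=\ell^i\ot t_i$. As a bilinear form,
\begin{equation}\label{c}
c(\cL)(x,y)=(x,P_\cL\, y),
\end{equation}
where $P_\cL$ is the projector onto $\cL$ along $\B$. We have $c(\cL)-c(\cL')\in\wedge^2\B$, and $\Ad_bc(\cL)=c(\Ad_b\cL)$ for $b\in B$. Hence
$$\pi(\cL,\cL')=c(\cL)^r-c(\cL')^l$$
restricts to a bivector on $B$. If $\cL$ and $\cL'$ are subalgebras, it is an affine Poisson structure \cite{DS,Lu}. The Poisson-Lie structure of the Manin triple $(\D,\cL,\B)$ is $\pi(\cL,\cL)$, so $\pi^\pm=\pi(\ka^{\pm1}\G,\ka^{\pm1}\G)$.

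Write translations of tensors as products, and let ${\rm inv}$ be the inversion of $B$. The definition gives
\begin{gather}
\pi(\cL,\cL'')(xy)=\pi(\cL,\cL')(x)\,y+x\,\pi(\cL',\cL'')(y),\qquad x,y\in B,\label{mult}\\
{\rm inv}_*\pi(\cL,\cL')=-\pi(\cL',\cL).\label{inv}
\end{gather}

\subsection{The left and the right moment maps}

Put $\pi_L=\pi(\G,\ka^{-1}\G)$ and $\pi_R=\pi(\G,\ka\G)$, and let $\theta=db\,b^{-1}$ be the Maurer-Cartan form of $B$.

\hd{Lemma 1} a) The map $j(K)=\ka^{-1}(K^{-1})$ is a Poisson isomorphism from $(D,\ka)$ onto $(D,\ka^{-1})$. It exchanges $\LL$ and $\LR$.

b) The map $(\LL,\LR):M\to(B,\pi_L)\times(B,\pi_R)$ is Poisson.

c) For $Y\in\G$,
$$\Pi(.,\LL^*(Y,\theta))=(\ka Y)^r,\qquad \Pi(.,\LR^*(Y,\theta))=-Y^l .$$

\hd{Proof} a) We have $j_*\Pi=(\ka^{-1}T^i\ot\ka^{-1}t_i)^r-(t_i\ot T^i)^l$. By skew-symmetry this is (\ref{Pi}) for the twist $\ka^{-1}$. The second claim follows by applying $j$ to the conditions that define $\LL$ and $\LR$.

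b) The differential of $\LL$ kills $(T^i)^l$, and that of $\LR$ kills $(\ka T^i)^r$. Thus the mixed brackets vanish, and only the first term of (\ref{Pi}) contributes to the image of $\Pi$ under $\LR$. This term and the map $\LR$ are left $\ka(G)$-invariant, so we may compute at $K=b^{-1}$, $b\in B$. Let $q$ be the projector onto $\B$ along $\ka\G$. The differential of $\LR$ sends $b^{-1}x$ to $-b\,q(\Ad_b^{-1}x)$. The image of $\Pi$, translated from $b$ to $e$ on the left, is therefore
$$(q\ot q)\,c(\Ad_b^{-1}\G)=c(\Ad_b^{-1}\G)-c(\ka\G).$$
This is $\pi_R$. The statement for $\LL$ follows from a).

c) For $t\in\B$ we have $\LR(Ke^t)=e^{-t}\LR(K)$. Contracting the second slot of (\ref{Pi}) gives $-(Y,t_i)(T^i)^l=-Y^l$. Similarly $\LL(e^{\ka t}K)=e^t\LL(K)$. Contracting the first slot gives $-(\ka Y)^r$, and skew-symmetry finishes the proof.
\fin

\subsection{The symplectic structure}

For $K\in M$ put $\G_K=\Ad_K^{-1}\ka\G$ and $\B_K=\Ad_K^{-1}\ka\B$. Since $K$ lies in $\ka(B)G$ and in $\ka(G)B$, we have $\B_K\cap\G=\G_K\cap\B=0$. Let $p$ be the projector onto $\B$ along $\G$, and $p_K$ the projector onto $\B_K$ along $\G_K$. In the left trivialization, (\ref{Pi}) becomes the bilinear form
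\begin{equation}\label{PiK}
\Pi_K(x,y)=(px,y)-(x,p_Ky)=(x,(1-p-p_K)y).
\end{equation}

\hd{Lemma 2} The form $\Pi_K$ is non-degenerate, and the $\Pi_K$-orthogonal of $\G$ is $\G_K$.

\hd{Proof} If $(1-p)y=p_Ky$, both sides lie in $\G\cap\B_K=0$. Then $y\in\B\cap\G_K=0$. The first expression in (\ref{PiK}) vanishes for $x\in\G$ and $y\in\G_K$, and both subspaces have dimension $n$.
\fin

\hd{Lemma 3} A subspace $F$ of half the dimension in a symplectic vector space $(V,\omega)$ has a Lagrangian complement.

\hd{Proof} Put $F_0=F\cap F^\omega$ and write $F=F_0\oplus F_1$, $F^\omega=F_0\oplus F_2$. The spaces $F_1,F_2$ are symplectic, orthogonal and of equal dimension, and $F_0$ is Lagrangian in $(F_1\oplus F_2)^\omega$. Take a Lagrangian complement of $F_0$ in that space, and add the graph of an anti-symplectic isomorphism $F_1\to F_2$.
\fin

\section{Non-anomalous moment maps}

\subsection{Quasi-adjoint action}

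We first give the exact condition for the cancellation of the anomalies.

\hd{Lemma 4} Let $\phi:B\to B$ be smooth. The map $\phi(\LL)\LR:M\to(B,\pi^+)$ is Poisson if and only if $\phi$ sends $\pi_L$ to $\pi(\ka\G,\G)$ at every point of $\LL(M)$.

\hd{Proof} Let $x=\LL(K)$ and $y=\LR(K)$. By Lemma 1b), the image of $\Pi$ at $K$ is
$$(\phi_*\pi_L(x))\,y+\phi(x)\,\pi_R(y).$$
By (\ref{mult}), $\pi^+(\phi(x)y)=\pi(\ka\G,\G)(\phi(x))\,y+\phi(x)\,\pi_R(y)$.
\fin

\hd{Proof of Theorem 1} By Lemma 1a), $B_R$ is the composition of $j$ with the map $B_L$ of $(D,\ka^{-1})$ and of the bisection $j(\Sigma)$. So it suffices to prove the Poisson property and b) for $B_L$.

a) Put $\chi={\rm inv}\circ\phi$. For a function $f$ on $B$, the function $\LL^*\chi^*f-\LR^*f$ vanishes on $\Sigma$. As $\Sigma$ is Lagrangian, so does the bracket of two such functions. By Lemma 1b), this means that $\chi_*\pi_L=-\pi_R$. Then (\ref{inv}) gives $\phi_*\pi_L=\pi(\ka\G,\G)$, and Lemma 4 applies. Each of the equations $B_L(K)=e$ and $B_R(K)=e$ says that $(\LL,\LR)(K)$ belongs to $(\LL,\LR)(\Sigma)$.

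b) The factorization $D=\Sigma G$ is exact, because $\Sigma$ is a section of $\LL$. We parametrize $s\in\Sigma$ by $b=\LR(s)^{-1}\in B$. Then $b=\phi(\LL(sg))$ for every $g\in G$.

Formula (\ref{act}) defines an action. Indeed, if $\ka(h_2)b=b_2u_2^{-1}$ and $\ka(h_1)b_2=b_1u_1^{-1}$, then $\ka(h_1h_2)b=b_1(u_2u_1)^{-1}$.

Let $X\in\G$ and write $\Ad_b^{-1}\ka X=Y+Z$, with $Y\in\G$ and $Z\in\B$. Differentiating $\ka(h)b=b'u^{-1}$ at $h=e$ in the direction $X$ gives $\dot b=bZ$ and $\dot u=-Y$. So the generator of (\ref{act}) at $K=sg$ is
\begin{equation}\label{gen}
\dot s\,g+sYg-sgY,
\end{equation}
where $\dot s\in T_s\Sigma$ corresponds to $\dot b=bZ$.

The vector field that $B_L$ assigns to $X$ is $w=\Pi(.,B_L^*(\ka X,\theta))$. We have $B_L^*\theta=\LL^*\phi^*\theta+\Ad_b\,\LR^*\theta$. By Lemma 1c), $w=w_1-Y^l$, where $w_1$ is tangent to the left $\ka(G)$-orbits and is invariant under right translations by $G$. Since $Y$ depends only on $b$,
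$$w(sg)=w_1(s)g-sgY=w(s)g+sYg-sgY .$$
The map $B_L$ is constant on the Lagrangian submanifold $\Sigma$, so $w(s)\in T_s\Sigma$. Moreover $s\in\ka(G)b$, and modulo $(\ka\G)b$ we have
$$-bY=bZ-(\ka X)b\equiv bZ .$$
As $w_1$ does not change $\LR$, the vector $w(s)$ corresponds to $\dot b=bZ$. Thus $w$ equals (\ref{gen}).
\fin

\hd{Remark} By Lemma 3, every $K\in M$ lies on a small Lagrangian submanifold transversal to the fibres of $\LL$. By Lemma 2, it is also transversal to the fibres of $\LR$. The proof of a) then gives a non-anomalous map $\phi(\LL)\LR$ over a neighbourhood of $\LL(K)$, for any twist. This is the classical local theory of dual pairs \cite{W}. The existence problem is thus a global one.

\subsection{Subgroups as bisections}

\hd{Proof of Theorem 2} Put $G_1=K_0^{-1}\ka(G)K_0$, and let $\G_1,\B_1$ be the Lie algebras of $G_1,B_1$. Since $K_0\in M$, we have $B_1\cap G=G_1\cap B=\{e\}$. Define
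$$\M=\B\cap\B_1,\qquad \E=\B+\B_1=\M^\perp ,$$
where $\perp$ refers to the metric. By hypothesis $[\B,\B_1]\subset\M$. Invariance of the metric gives
\begin{equation}\label{norm}
([\B,\B],\B_1)=(\B,[\B,\B_1])=0 ,
\end{equation}
so $[\B,\B]\subset\B_1$. In the same way $[\B_1,\B_1]\subset\B$. Therefore
$$[\E,\E]\subset\M .$$
Thus every subspace between $\M$ and $\E$ is an ideal of $\E$. The connected subgroup $E=BB_1$ with Lie algebra $\E$ acts trivially on $\E/\M$.

{\it The form $\Pi_K$ on $\E$.} Let $a\in E$ and $x,y\in\E$. Then $p_{K_0a}=\Ad_a^{-1}p_{K_0}\Ad_a$. The vectors $\Ad_ax-x$ and $\Ad_ay-y$ lie in $\M$. The projector $p_{K_0}$ is the identity on $\M$ and takes values in $\E=\M^\perp$. Hence (\ref{PiK}) gives
\begin{equation}\label{const}
\Pi_{K_0a}(x,y)=\Pi_{K_0}(x,y),\qquad x,y\in\E .
\end{equation}
Both terms of (\ref{PiK}) vanish for $K=K_0$, $x\in\M$ and $y\in\E$. Since $\dim\M+\dim\E=2n$, Lemma 2 shows that $\Pi_{K_0}$ induces a symplectic form on $\E/\M$.

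{\it Choice of $C$.} We have $\E=\B\oplus(\E\cap\G)$. So $\E\cap\G$ injects into $\E/\M$, and its image has half the dimension. Choose a Lagrangian complement of this image by Lemma 3, and let $\F\subset\E$ be its preimage. Then $\F$ is Lagrangian for $\Pi_{K_0}$, and $\F\oplus\G=\D$. Taking $\Pi_{K_0}$-orthogonals gives $\F\oplus\G_1=\D$.

Put $\C=\F^\perp$. It lies between $\M$ and $\E$, so it is an ideal of $\E$. It is complementary to both $\G$ and $\G_1$. Let $C\subset E$ be the connected subgroup with Lie algebra $\C$.

{\it $K_0C$ is a bisection.} Let $G_E$ be the connected subgroup with Lie algebra $\E\cap\G$. This subalgebra is complementary in $\E$ to each of the ideals $\B_1$, $\C$, $\B$. Hence
\begin{equation}\label{E}
E=B_1G_E=CG_E=BG_E .
\end{equation}
As $B_1\cap G=\{e\}$, we get $G_E=E\cap G$ and $E/G_E\cong B_1$. The group $C$ acts transitively on this space with discrete stabilizers, so $C\to E/G_E$ is a covering. It is a diffeomorphism, because either $B_1$ is simply connected or $C=B_1=B$. Thus each $a\in C$ has the form $a=b_1g$, with $b_1\in B_1$ and $g\in G$, and $a\mapsto b_1$ is a diffeomorphism onto $B_1$.

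The same argument, with $G_1$ and $B$ in place of $G$ and $B_1$, gives $a=g_1b$, where $g_1\in G_1$ and $a\mapsto b$ is a diffeomorphism onto $B$. It follows that $K_0C\subset M$ and
$$\ka(\LL(K_0a))=(K_0b_1K_0^{-1})\,\ka(\LL(K_0)),\qquad \LR(K_0a)=b^{-1}\LR(K_0).$$
So $\LL$ and $\LR$ map $K_0C$ diffeomorphically onto $B$. In the left trivialization, the conormal space of $K_0C$ is $\C^\perp=\F$ at every point. By (\ref{const}), $\Pi$ vanishes on it. Therefore $K_0C$ is a Lagrangian bisection.

{\it The decomposable case.} Here $\ka(B)$ acts simply transitively on $D/G$, and so does its conjugate $B_1$. If $B_1=B$, we are done. Otherwise (\ref{E}) gives $D=B_1G\subset BG$. Then $B\to D/G$ is a covering of the simply connected space $D/G\cong B_1$, so $D=BG$ is exact.
\fin

\subsection{Doubles that admit every twist}

\hd{Proof of the Corollary} The identity in (\ref{norm}) and its analogue for $\B_1$ show that $B$ and $B_1$ normalize each other as soon as
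\begin{equation}\label{crit}
[\B,\B]\subset\B_1,\qquad[\B_1,\B_1]\subset\B .
\end{equation}
In case i), and hence in case ii), this holds with $K_0=e$.

Consider case iii). For a complexification, let $\cP$ be a Borel subalgebra. For a cotangent bundle, let $\cP$ be the preimage in $\D$ of a Cartan subalgebra of the compact Lie algebra. In both cases $[\cP,\cP]=\cP^\perp$, and every solvable subalgebra of $\D$ is conjugate to a subalgebra of $\cP$. We can therefore choose $\cP$ and $K_0\in D=M$ so that $\B,\B_1\subset\cP$. Being maximally isotropic, both contain $\cP^\perp=[\cP,\cP]$. This gives (\ref{crit}).
\fin

\section{Anomalies that cannot be cancelled}

\subsection{Equal left and right anomalies}

Our examples have $\pi_L=\pi_R$. Cancellation then requires a map that reverses the sign of this structure.

\hd{Lemma 5} Suppose that $(D,\ka)$ is decomposable, that $\ka^2(G)=G$, and that $D=\ka(G)G$ is exact. Then $\pi_L=\pi_R$ is the inverse of a symplectic form $\omega$, and $(\LL,\LR)$ is a symplectomorphism from $D$ onto $(B,\omega)\times(B,\omega)$. If no smooth map $f:B\to B$ satisfies $f^*\omega=-\omega$, then $(D,\ka)$ has the properties stated in Theorem 3.

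\hd{Proof} The equality $\pi_L=\pi_R$ follows from $\ka^{-1}\G=\ka\G$. The group $\ka(G)$ acts simply transitively on $D/G$. So each fibre $\ka(G)K$ of $\LR$ meets each fibre $K'G$ of $\LL$ once, and transversally. Hence $(\LL,\LR)$ is a diffeomorphism, and the first assertion follows from Lemmas 1 and 2.

Let $\mu:D\to Q$ be a Poisson map into a Poisson-Lie group which is a diffeomorphism on every fibre of $\LL$. By the implicit function theorem, $\mu^{-1}(e)\subset B\times B$ is the graph of a smooth map $f$. The Poisson bivector of $Q$ vanishes at $e$, so this graph is coisotropic, hence Lagrangian. This means that $f^*\omega=-\omega$. The argument for $\LR$ is the same.
\fin

\hd{Proof of Theorem 3a)} Let $\varpi=\sum_{i<j}a_{ij}\,dx^i\wedge dx^j$ be a constant symplectic form on $\br^4$ whose six coefficients are linearly independent over $\bq$. Put $T=\br^4/\bz^4$ and
$$D=T\times T,\qquad G=T\times0,\qquad B=0\times T,$$
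\begin{equation}\label{tor}
((x,y),(x',y'))=\varpi(x,y')+\varpi(x',y),\qquad\ka(x,y)=(x-2y,\,x-y).
\end{equation}
The map $\ka$ preserves the metric and $\ka^2=-1$. Moreover $\ka(G)=\{(x,x)\}$ and $\ka(B)=\{(2y,y)\}$. So the three factorizations in Lemma 5 are exact.

Let $e_i$ be the standard basis of $\br^4$, and define $e^i$ by $\varpi(e^i,e_j)=\delta^i_j$. Then $\pi_R=c(\G)-c(\ka\G)=-(0,e^i)\ot(0,e_i)$, so $\omega=\pm\varpi$.

Suppose that $f^*\varpi=-\varpi$, and let $L$ be the integer matrix by which $f$ acts on $H^1(T;\br)$. The independence of the $a_{ij}$ forces $\wedge^2L=-1$. Then $L$ preserves every plane, and hence every line. So $L$ is a real scalar with square $-1$, which is impossible.
\fin

This argument uses the periods of $\omega$. On a simply connected group every closed 2-form is exact, and we shall use characteristic classes instead.

\subsection{Double extensions}

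We recall a construction of Medina and Revoy \cite{MR}. Let a Lie group $A$, with Lie algebra $\A$, act linearly on a real vector space $V$ and preserve a metric of split signature. Let $N$ be the simply connected group with Lie algebra $V\oplus\A^*$, where $\A^*$ is central and
$$[v,v']\in\A^*,\qquad[v,v'](x)=(xv,v'),\qquad x\in\A .$$
Put $D=A\ltimes N$. The metric of $V$ and the pairing of $\A$ with $\A^*$ define an invariant metric on $\D=\A\oplus V\oplus\A^*$.

Let $S\subset A$ be a closed subgroup with Lie algebra $\cS$, let $\cS^0\subset\A^*$ be the annihilator of $\cS$, and let $V_0\subset V$ be $S$-invariant and maximally isotropic. Then $[V_0,V_0]\subset\cS^0$, so
$$H(S,V_0)=S\ltimes\exp(V_0\oplus\cS^0)$$
is a closed maximally isotropic subgroup of $D$.

Let $\ka_A$ be an automorphism of $A$, and $\ka_V$ an isometry of $V$ with $\ka_V(av)=\ka_A(a)\ka_V(v)$. These extend to an automorphism $\ka$ of $D$ which preserves the metric and maps $H(S,V_0)$ onto $H(\ka_AS,\ka_VV_0)$.

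\hd{Lemma 6} If $A=SS'$ is exact and $V=V_0\oplus V_0'$, then $D=H(S,V_0)H(S',V_0')$ is exact.

\hd{Proof} Write the two groups as $SN_0$ and $N_0'S'$, with $N_0,N_0'\subset N$. We have $\A^*=\cS^0\oplus\cS'^0$ and
$$e^{v+\xi}e^{v'+\xi'}=e^{v+v'+\xi+\xi'+\frac12[v,v']},\qquad \xi,\xi'\in\A^* .$$
So $N=N_0N_0'$ is exact. Finally, $S\times N\times S'\to D$ is a diffeomorphism.
\fin

\hd{Remark} This construction also illustrates Theorem 2. Let $A=Sp(\br^4,\varpi)$ act diagonally on $V=\br^4\oplus\br^4$. Take the metric and $\ka_V$ from (\ref{tor}), and let $\ka_A$ be the identity. Put $G=H(A,\br^4\oplus0)$ and $B=H(\{e\},0\oplus\br^4)$. The double is decomposable and $B$ is a vector group, so the Corollary applies. Yet $\ka(B)$ is not conjugate to $B$, and $\ka(G)$ is not conjugate to $G$.

\subsection{A simply connected double}

Let $U=SU(7)$ and $A=U\times U$. Consider the representations $R_1=\bc^7$ and $R_2=\wedge^2\bc^7$ of $U$, and put
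$$W=(\bc^2\ot R_1)\ot(\bc^2\ot R_2),\qquad \dim_\bc W=588,$$
$$\rho_j(k)={\rm diag}(R_j(k),R_j(\bar k)),\qquad\rho(k,k')=\rho_1(k)\ot\rho_2(k').$$
Let the Pauli matrices $\si_1,\si_2,\si_3$ act on the two factors $\bc^2$, and set
$$\Gamma=\si_3\ot\si_3,\qquad\ga_1=\si_1\ot1,\qquad\ga_2=\si_3\ot\si_1,\qquad\tau=1\ot\si_2 .$$
These four Hermitian involutions anticommute in pairs, except that $\tau$ commutes with $\ga_1$. The operator $\Gamma$ commutes with $\rho$, while
\begin{equation}\label{flip}
\ga_1\rho(k,k')\ga_1=\rho(\bar k,k'),\qquad\ga_2\rho(k,k')\ga_2=\tau\rho(k,k')\tau=\rho(k,\bar k').
\end{equation}

Give $W$ the real metric $(w,w')_W={\rm Re}\,w^\dagger\Gamma w'$. The eigenspaces $W_j^\pm=\ker(\ga_j\mp1)$ are maximally isotropic. Each $W_1^\pm$ is complementary to each $W_2^\pm$, because $\ga_1$ and $\ga_2$ anticommute.

Let $V=W\oplus W$, with the metric $(.,.)_W$ on the first summand and its negative on the second. Let $(k,k')\in A$ act by $\rho(k,k')\oplus\rho(k',k)$, and let $D=A\ltimes N$ be as in Section 4.2. Define
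$$S=U\times\{e\},\qquad V_G=W_2^+\oplus W_1^+,\qquad G=H(S,V_G),$$
$$\Delta=\{(k,k)\},\qquad V_B=\{(w,w)\},\qquad B=H(\Delta,V_B).$$
The space $V_B$ is $\Delta$-invariant, and (\ref{flip}) shows that $V_G$ is $S$-invariant. The groups $D,G,B$ are simply connected, and $B$ retracts by deformation onto $\Delta\cong U$.

The twist is given by
$$\ka_A(k,k')=(k',\bar k),\qquad\ka_V(w_1,w_2)=(\tau w_2,\ga_1w_1).$$
The map $\ka_V$ is an isometry, since $\tau$ and $\ga_1$ anticommute with $\Gamma$. It is compatible with $\ka_A$ by (\ref{flip}).

\hd{Lemma 7} This double is decomposable, $\ka^2(G)=G$, and $D=\ka(G)G$ is exact.

\hd{Proof} We have
$$\ka_AS=\{e\}\times U,\qquad\ka_A\Delta=\{(k,\bar k)\},\qquad\ka_VV_G=W_1^+\oplus W_2^- .$$
The automorphism $\ka_A^2$ preserves $S$. The operator $\ka_V^2$ acts by $\tau\ga_1$ on both summands, and $\tau\ga_1$ commutes with $\ga_1$ and $\ga_2$. Hence $\ka^2(G)=G$.

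Each of the pairs $(S,\Delta)$, $(\ka_AS,\Delta)$, $(\ka_AS,S)$ factorizes $A$ exactly. The subspaces $V_G$, $\ka_VV_G$, $V_B$ are pairwise complementary. By Lemma 6, the factorizations $D=GB$, $D=\ka(G)B$ and $D=\ka(G)G$ are exact. Applying $\ka$ to the second one and inverting, we find that $D=\ka(B)G$ is exact as well.
\fin

\subsection{The Chern character}

\hd{Proof of Theorem 3b)} By Lemmas 5 and 7, it remains to show that no smooth $f:B\to B$ satisfies $f^*\omega=-\omega$. We compute the Chern character of $(TB,\omega)$ by restriction to $\Delta\cong U$.

{\it Step 1: the bivector along $U$.} In the right trivialization,
$$\pi_R(k)=c(\G)-c(\Ad_k\ka\G),\qquad k\in U\cong\Delta .$$
The subspaces $\G,\ka\G,\B$ and the operator $\Ad_k$ all respect the orthogonal decomposition $\D=(\A\oplus\A^*)\oplus V$. So $\pi_R(k)$ is the direct sum of two parts. The first does not depend on $k$, because $\ka_AS$ is normal in $A$. It contributes a trivial symplectic bundle.

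The second part lies in $\wedge^2V_B$. Identify $V_B^*$ with $W$ by pairing with the vectors $(w,0)$. Suppose that $W'\oplus W''\subset V$ is a maximally isotropic complement of $V_B$, and let $P$ be the projector of $W$ onto $W'$ along $W''$. The projection of $(w',0)$ onto $W'\oplus W''$ along $V_B$ is $(Pw',(P-1)w')$. By (\ref{c}), this complement contributes the form $(w,Pw')_W$.

For unit complex numbers $z,z_1,z_2$, put
$$\si(z)=\begin{pmatrix}0&z\\z^{-1}&0\end{pmatrix},\qquad\ga_1(z)=\si(z)\ot1,\qquad\ga_2(z)=\si_3\ot\si(z),$$
$$r(z_1,z_2)=\ga_1(z_1)+\ga_2(z_2)+\ga_1(z_1)\ga_2(z_2).$$
The operator $r(1,\pm1)=\ga_1\pm\ga_2\pm\ga_1\ga_2$ equals $1$ on $W_1^+$ and $-1$ on $W_2^\mp$. Hence $2P=1-r(1,-1)$ for $V_G$, and $2P=1+r(1,1)$ for $\ka_VV_G$.

Conjugation by $\rho(k,k)$ changes $r(1,1)$ into $r(Z_1,Z_2)$, where
$$Z_j(k)=R_j(k)R_j(\bar k)^{-1}$$
acts on the factor $R_j$. Note that $Z_1$ and $Z_2$ commute. The second part of $\pi_R(k)$ is therefore
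\begin{equation}\label{form}
-\tfrac12\,{\rm Im}\;w^\dagger h(Z_1,Z_2)\,w',\qquad h(z_1,z_2)=i\,\Gamma\,\big[r(1,-1)+r(z_1,z_2)\big].
\end{equation}
Here $h$ is a Hermitian $4\times4$ matrix whose entries are Laurent polynomials.

{\it Step 2: a Chern number.} We claim that $h$ is invertible on $S^1\times S^1$, and that its positive eigenbundle $F$ has rank 2 and Chern number $\pm1$.

Pass to the four-fold covering $z_1=e^{2i\alpha}$, $z_2=-e^{2i\beta}$, with $\alpha,\beta\in\br/2\pi\bz$. Put $\delta={\rm diag}(e^{i\alpha},1)\ot{\rm diag}(e^{i\beta},1)$. Then
$$\delta^{-1}h\delta=i\,\Gamma\,\big[r(e^{-i\alpha},-e^{-i\beta})+r(e^{i\alpha},-e^{i\beta})\big].$$
Inserting $\si(e^{i\alpha})=\cos\alpha\,\si_1-\sin\alpha\,\si_2$, we obtain
$$\tfrac12\,\delta^{-1}h\delta=\nu_1m_1+\nu_2m_2+\nu_3m_3-\cos\alpha\cos\beta\;m_0,$$
where
$$\nu=(\cos\beta,\,-\cos\alpha,\,\sin\alpha\sin\beta),$$
$$m_1=1\ot\si_2,\qquad m_2=\si_2\ot\si_3,\qquad m_3=\si_2\ot\si_1,\qquad m_0=\si_1\ot\si_2 .$$
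The matrices $m_1,m_2,m_3$ satisfy the Pauli relations, with $m_1m_2=im_3$, and the involution $m_0$ commutes with them. Furthermore,
$$|\nu|^2=1+\cos^2\alpha\cos^2\beta .$$
So $h$ is invertible, and the positive eigenspace of $\delta^{-1}h\delta$ is that of $\nu\cdot m$. On the covering torus, $F$ is thus the sum of two copies of the pull-back of a Hopf line bundle by $\nu/|\nu|$.

The point $(0,0,1)$ has two preimages under $\nu/|\nu|$, namely $(\alpha,\beta)=\pm(\pi/2,\pi/2)$. At both, the Jacobian of $(\nu_1,\nu_2)$ is $\sin\alpha\sin\beta=1$. The degree is therefore $\pm2$, and the Chern number on the covering torus is $\pm4$. This proves the claim. In complex $K$-theory it reads
\begin{equation}\label{F}
[F]=2\pm[z_1][z_2]\in K^0(S^1\times S^1),
\end{equation}
where $[z_j]\in K^{-1}$ are the classes of the coordinates.

{\it Step 3: the class on $U$.} Let $F_\pm$ be the positive and negative eigenbundles of $h(Z_1,Z_2)$ over $U$. The substitution $z\mapsto Z_j$ is a unital $*$-homomorphism $C(S^1)\to C(U)\ot{\rm End}\,R_j$, and it sends $[z]$ to $[Z_j]\in K^{-1}(U)$. The tensor product of these two homomorphisms, followed by restriction to the diagonal of $U\times U$, sends the projection defining $F$ to the one defining $F_+$. The external product in $K$-theory is natural with respect to $*$-homomorphisms \cite[Chapter 4]{HR}. So (\ref{F}) gives
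$$[F_+]=294\pm[Z_1][Z_2].$$

A representation $R$, viewed as a map into a unitary group, has a class $[R]\in K^{-1}(U)$, and $[Z_j]=[R_j]-[\bar R_j]$. We use the following standard facts \cite{Bo,Ho}. The class $\ch[R]$ is the cohomology suspension of the Chern character of the associated bundle on $BSU(7)$. The suspension kills products of classes of positive degree. Finally, $H^*(U;\bq)$ is the exterior algebra on generators $x_3,x_5,\dots,x_{13}$ of the indicated degrees, which can be normalized so that
$$\ch[R_1]=\sum_{j=2}^7x_{2j-1}.$$
Let $y_a$ be the Chern roots of $R_1$ on $BSU(7)$. The Chern character of $R_2$ is $\frac12\big((\sum e^{y_a})^2-\sum e^{2y_a}\big)$. Hence
$$\ch[R_2]=\sum_{j=2}^7(7-2^{j-1})\,x_{2j-1}.$$
Complex conjugation multiplies the $j$-th term by $(-1)^j$. Thus
$$\ch[Z_1]=2(x_5+x_9+x_{13}),\qquad\ch[Z_2]=2(3x_5-9x_9-57x_{13}),$$
and
$$\ch(F_\pm)=294\pm48\,\epsilon\,\Theta,\qquad\Theta=x_5x_9+5x_5x_{13}+4x_9x_{13},$$
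for some sign $\epsilon$.

The three terms of $\Theta$ have degrees 14, 18 and 22, all equal to 2 modulo 4. So conjugating a bundle changes their signs. The complex structure equal to $i$ on $F_+$ and to $-i$ on $F_-$ is compatible with the form (\ref{form}), up to an overall sign. Consequently $(TB,\omega)|_U$ is, up to conjugation, the sum of $F_+\oplus\bar F_-$ and a trivial bundle. Identifying $H^*(B;\bq)$ with $H^*(U;\bq)$, we conclude that
\begin{equation}\label{ch}
\ch(TB,\omega)=\tfrac12\dim B\pm96\,\Theta .
\end{equation}

{\it Step 4: the sign cannot be reversed.} Suppose that $f^*\omega=-\omega$. Then $df$ is an isomorphism of symplectic bundles from $(TB,-\omega)$ onto $f^*(TB,\omega)$. By (\ref{ch}), $f^*\Theta=-\Theta$.

Let $I$ be the ideal of classes of positive degree. There is at most one generator in each degree, so $f^*x_a\equiv\lambda_ax_a$ modulo $I^2$, with $\lambda_a\in\bq$. Reading the equation $f^*\Theta=-\Theta$ modulo $I^3$ gives
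$$\lambda_5\lambda_9=\lambda_5\lambda_{13}=\lambda_9\lambda_{13}=-1 .$$
Multiplying these three equations, we get $(\lambda_5\lambda_9\lambda_{13})^2=-1$, a contradiction.
\fin

\section{Conclusions and outlook}

The quasi-adjoint moment maps do not require the twist to preserve the cosymmetry group. They exist locally for every twist, and globally under the normalizing condition of Theorem 2. They do not exist for every twist, even on simply connected decomposable doubles.

Some questions remain. The condition of Theorem 2 is sufficient, but we do not claim that it is necessary. The exact criterion, Lemma 4, is not expressed in terms of Lie algebras alone. Both of our obstructions lie in the cohomology of $B$, and we have not decided whether a Lagrangian bisection always exists on a decomposable double with contractible $B$. Finally, our proofs are finite-dimensional. Their use for deformed WZW models would need a separate analysis of the loop group case.

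\end{document}
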